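\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathbb H^{n+1}}
\newcommand{\spd}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\s}{\sigma}
\newcommand{\f}{\varphi}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\graph}{graph}

\begin{document}

\title[Minkowski type problems in hyperbolic space]{A short elliptic proof for Minkowski type problems in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gerhardt's existence theorem for closed, strictly convex hypersurfaces in $\Hh$ with curvature prescribed as a function of the normal. A monotone iteration for the Euclidean support function replaces the curvature flow, and the barriers need only be of class $C^2$.
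\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Minkowski's problem is to recover a closed convex hypersurface in $\R^{n+1}$ from its Gau{\ss} curvature, given as a function of the normal; see Cheng and Yau \cite{CY}. Guan and Guan \cite{GG} treated other curvature functions, and Gerhardt carried the question over to the sphere \cite{Gs} and to hyperbolic space \cite{Gh}. This note gives a simpler proof of his theorem in hyperbolic space.

In Minkowski space $\R^{n+1,1}$, with time function $x^0$, let
\begin{equation}
\Hh=\{\spd xx=-1,\ x^0>0\},\qquad N=\{\spd xx=1\}.
\end{equation}
If $M\subset\Hh$ is closed and strictly convex, its exterior unit normal $\tilde x$ at $x$ is a point of the de Sitter space $N$. The \emph{polar set} of $M$ is
\begin{equation}
M^*=\{\,y\in N:\ \sup_{x\in M}\spd xy=0\,\}.
\end{equation}
The \emph{inverse} of a curvature function $F$ on the positive cone $\varGamma_+\subset\R^n$ is $\tilde F(\ka_i)=1/F(\ka_i^{-1})$. Principal curvatures of spacelike hypersurfaces in $N$ always refer to the future directed normal, and \emph{strictly convex} means that they are positive.

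\begin{definition}\label{D:barriers}
The \emph{barrier conditions} for $(\tilde F,f^{-1})$ hold if there are closed, connected, achronal, spacelike hypersurfaces $M_1,M_2\subset N$ of class $C^2$, with $M_1$ in the future of $M_2$, such that
\begin{enumerate}
\item[(i)] $M_2$ is strictly convex and $\tilde F\ge f^{-1}$ on $M_2$;
\item[(ii)] $\tilde F\le f^{-1}$ at those points of $M_1$, if any, where $M_1$ is strictly convex.
\end{enumerate}
\end{definition}

These are the conditions of \cite[Section 5]{Gh}. There they are written after a reversal of the time orientation, which we do not make. The class $(K^*)$ is recalled in Section~\ref{S:1}.

\begin{thm}[Gerhardt]\label{T:main}
Let $m\ge2$ and $0<\al<1$. Suppose that $F\in C^{m,\al}(\varGamma_+)$ is symmetric, positively homogeneous and monotone with $\tilde F\in(K^*)$, that $0<f\in C^{m,\al}(N)$, and that the barrier conditions for $(\tilde F,f^{-1})$ hold. Then there is a closed, strictly convex hypersurface $M\subset\Hh$ whose polar set $M^*$ is a closed, spacelike, strictly convex hypersurface between the barriers, such that $M$ and $M^*$ are of class $C^{m+2,\al}$ and
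\begin{equation}\label{E:dual}
F_{|M}=f(\tilde x),\qquad \tilde F_{|M^*}=f^{-1}(\tilde x).
\end{equation}
\end{thm}

The proof in \cite{Gh}, see also \cite[Chapter 10]{Gb}, first develops the duality between $\Hh$ and $N$, including a hyperbolic version of Hadamard's theorem. It then runs a curvature flow from $M_2\in C^{4,\al}$, taking the lower order estimates from \cite{G00}. The general existence theorem of \cite{G00} is proved by the same flow. Bryan, Ivaki and Scheuer \cite{BIS} treat related problems by flows under different hypotheses.

We work with a single function $u$ on $S^n$, the Euclidean support function of $M$ in the Beltrami--Klein model. Both $M$ and $M^*$ are explicit in terms of $u$, so the duality and the gradient bound take a few lines. The dilations $u\mapsto su$ show that, for large $p$, the operator
\[
P[u]=\log\tilde F_{|M^*}-p\log u
\]
obeys a comparison principle and has an invertible linearization. One application of the maximum principle gives
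\begin{equation}\label{E:key}
\abs u_{C^2}^2\le c\,\bigl(1+\abs{P[u]}_{C^2}\bigr),
\end{equation}
and the square on the left makes the monotone iteration between the barriers converge. No parabolic theory, degree theory or Hadamard theorem is needed, and no lemma of \cite{Gh} or \cite{G00} is used.

The ingredients have precedents. Support functions in the Klein model were used by Andrews and Wei \cite[Section 5]{AW}, and dilations in that model also occur in \cite{LWZZ}. The role of a large power of $u$ is familiar from the $L_p$ Minkowski problem with $p>n+1$ \cite{CW}. Monotone iteration is classical \cite{Sa}, and we claim no novelty for the idea of closing it by a recursion for the $C^2$ norms. Gerhardt \cite{G97} applied successive approximation to Riemannian curvature problems, but together with an elliptic regularization under which $(K^*)$ is not closed, cf.\ \cite[Section 3]{G00}. Bayard \cite[Section 2]{Ba}, following Delano\"e, combines a factor $e^{-ku}$ with a fixed point theorem to solve a Dirichlet problem between barriers in Minkowski space. Our test function for \eqref{E:key} is that of \cite[Section 6]{Gh}, with the mean curvature in place of the largest principal curvature, and with Gerhardt's auxiliary function $\chi$ written as the time component of the normal.

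Section~\ref{S:1} lists the hypotheses on $\tilde F$ and the standard results we quote. Section~\ref{S:2} contains the geometry, Section~\ref{S:3} the comparison principle and Section~\ref{S:4} the estimate \eqref{E:key}. The theorem is proved in Section~\ref{S:5}.

\section{Notations and definitions}\label{S:1}

We write $\s$ for the standard metric of $S^n\subset\R^{n+1}$, $D$ for its connection, and $\abs{\,\cdot\,}_k$, $\abs{\,\cdot\,}_{k,\beta}$ for the norms of $C^k(S^n)$ and $C^{k,\beta}(S^n)$. A symmetric function on $\varGamma_+$ is also regarded as a function of positive definite matrices. The class $C^{m,\al}$ is preserved under this identification \cite{Ball}.

\begin{definition}[{\cite[Section 1]{G00}}]
A symmetric function $\tilde F\in C^{2,\al}(\varGamma_+)\cap C^0(\bar\varGamma_+)$, homogeneous of degree $d_0>0$, is of class $(K^*)$ if it vanishes on $\partial\varGamma_+$, has positive first derivatives in $\varGamma_+$, and $G=\log\tilde F$ satisfies
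\begin{align}
G^{ij,kl}\eta_{ij}\eta_{kl}&\le-\sum_{i,j}G_i\,\ka_j^{-1}\eta_{ij}^2,\label{E:K}\\
\sum_iG_i\ka_i^2&\ge\e_0\sum_i\ka_i\label{E:Kstar}
\end{align}
for some $\e_0>0$, all $\ka\in\varGamma_+$ and all symmetric $(\eta_{ij})$. Here $G_i=\partial G/\partial\ka_i$, and $G^{ij,kl}$ is the second derivative of the matrix function at $\operatorname{diag}(\ka_i)$.
\end{definition}

In particular $G$ is concave on the positive definite matrices. Taking the same power and the same multiple of $F$ and $f$, we may assume
\begin{equation}
d_0=1,\qquad \tilde F(1,\dots,1)=1,\qquad\text{so that}\qquad\sum_iG_i\ka_i=1.
\end{equation}

Apart from linear Schauder theory we use two standard facts about elliptic equations $E(\xi,u,Du,D^2u)=\f(\xi)$ on $S^n$. Here $E$ is defined on an open set of $2$-jets that is convex in the last variable.
\begin{enumerate}
\item[(R)] If $E$ and $\f$ are of class $C^{k,\al}$, $k\ge1$, then every $C^2$ solution is of class $C^{k+2,\al}$ \cite[Lemma 17.16]{GT}.
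\item[(EK)] Let $E\in C^2$ be concave in the last variable, let $Z$ be a compact subset of its domain, and let $R>0$. Then there are $0<\beta<1$ and $C$ such that $\abs u_{2,\beta}\le C$ for every $C^4$ solution with $2$-jets in $Z$ and $\abs\f_2\le R$. This is the Evans--Krylov estimate \cite[Theorem 17.14]{GT}.
\end{enumerate}

\section{The Gau{\ss} maps}\label{S:2}

We parametrize $N$ by
\begin{equation}
y(z,\xi)=\frac{(z,\xi)}{\sqrt{1-z^2}},\qquad (z,\xi)\in(-1,1)\times S^n.
\end{equation}
For $u\in C^2(S^n)$ with $\abs u<1$, the hypersurface $\graph u\subset N$ is the image of $\tilde x(\xi)=y(u(\xi),\xi)$. Put
\begin{equation}
X=u\xi+Du\in\R^{n+1},\qquad W=W[u]=D^2u+u\s.
\end{equation}
The induced metric is
\begin{equation}\label{E:g}
g=\frac1{1-u^2}\Bigl(\s-\frac{du\otimes du}{1-u^2}\Bigr),
\end{equation}
so the graph is spacelike if and only if $\abs X^2=u^2+\abs{Du}^2<1$. Assume this.

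The vector $(1,X)$ is orthogonal to $(u,\xi)$ and to its derivatives $(u_i,\xi_i)$, and $X_i=W_{ij}\s^{jk}\xi_k$. Hence the future directed unit normal and the second fundamental form are
\begin{equation}\label{E:x}
x=\frac{(1,X)}{\sqrt{1-\abs X^2}}\in\Hh,\qquad
h_{ij}=\spd{x_i}{\tilde x_j}=\frac{W_{ij}}{\sqrt{(1-u^2)(1-\abs X^2)}}.
\end{equation}
With semicolons for covariant derivatives with respect to $g$, the formulas of Gau{\ss} and Weingarten read
\begin{equation}\label{E:GW}
\tilde x_{;ij}=-g_{ij}\tilde x+h_{ij}x,\qquad x_i=h_i^k\tilde x_k.
\end{equation}
By \eqref{E:g} and \eqref{E:x}, the principal curvatures $\ka_i[u]$ of the graph are the eigenvalues of $W$ with respect to the metric
\begin{equation}\label{E:gamma}
\gamma(u,Du)=\Bigl(1-\frac{\abs{Du}^2}{1-u^2}\Bigr)^{1/2}\Bigl(\s-\frac{du\otimes du}{1-u^2}\Bigr).
\end{equation}
Thus the graph is strictly convex exactly where $W>0$.

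\begin{lem}\label{L:dual}
Let $u\in C^2(S^n)$ satisfy $\abs u<1$ and $W>0$. Then
\begin{equation}\label{E:support}
X(\xi')\cdot\xi\le u(\xi),\quad\text{with equality exactly when }\xi=\xi'.
\end{equation}
Consequently $\abs X\le\max\abs u$, and $\graph u$ is spacelike. The map $x$ embeds $S^n$ as a strictly convex hypersurface $M\subset\Hh$ with exterior normal $\tilde x$, principal curvatures $\ka_i[u]^{-1}$ and polar set $M^*=\graph u$. If $u\in C^{k,\al}$, $k\ge2$, then $M$ is of class $C^{k,\al}$.
\end{lem}

\begin{proof}
Along a unit speed great circle $\xi(t)$ starting at $\xi'$, the function $\zeta=u(\xi)-X(\xi')\cdot\xi$ satisfies $\zeta(0)=\dot\zeta(0)=0$ and $\ddot\zeta+\zeta=W(\dot\xi,\dot\xi)>0$. Therefore
\[
\zeta(t)=\int_0^t\sin(t-s)\,W(\dot\xi,\dot\xi)\,ds>0,\qquad 0<t\le\pi.
\]
This is \eqref{E:support}. It shows that $X$ is injective and, on taking $\xi$ in the direction of $X(\xi')$, that $\abs X\le\max\abs u$.

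By \eqref{E:GW}, $x$ is an immersion with normal $\tilde x$ whose Weingarten map is the inverse of $(h_i^k)$. Since $X$ is injective, $x$ is an embedding. The product $\spd{x(\xi')}{y(z,\xi)}$ has the sign of $X(\xi')\cdot\xi-z$, whose maximum over $\xi'$ is $u(\xi)-z$. So $\tilde x$ is the exterior normal and $M^*=\graph u$.

If $u\in C^{k,\al}$, then $M$ is a $C^{k-1,\al}$ hypersurface with a $C^{k-1,\al}$ normal. A local graph function of $M$ therefore has a $C^{k-1,\al}$ gradient.
\end{proof}

The barriers are graphs. Indeed, the curves $\xi=\mathrm{const}$ are timelike, so the projection $M_i\to S^n$ is a local diffeomorphism. It is onto by compactness and injective by achronality. Write $M_2=\graph u_-$ and $M_1=\graph u_+$. Since $M_1$ lies in the future of the achronal set $M_2$, we have $u_-\le u_+$.

Let $e$ be the sum of the normals $x$ of $M_2$ at two distinct points. It is timelike and future directed, and $\spd e{\tilde x}<0$ on all of $M_2$ by \eqref{E:support}. Our problem is invariant under Lorentz transformations that preserve the time orientation, so we may assume that $e$ points along the $x^0$-axis. Then $\tilde x^0>0$ on $M_2$, and we can fix constants $a,b$ with
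\begin{equation}\label{E:ab}
0<a<u_-\le u_+<b<1.
\end{equation}

\begin{definition}
A function $u\in C^2(S^n)$ is \emph{admissible} if $0<u<1$ and $W[u]>0$.
\end{definition}

By Lemma~\ref{L:dual}, Theorem~\ref{T:main} will follow once we find an admissible $u\in C^{m+2,\al}(S^n)$ with $u_-\le u\le u_+$ and $\tilde F(\ka[u])=f^{-1}(\tilde x)$.

\section{A comparison principle}\label{S:3}

For $p>1$ define
\begin{equation}
P[u]=G(\ka[u])-p\log u,\qquad \varPhi(\xi,z)=-\log f(y(z,\xi))-p\log z.
\end{equation}
The operator $P$ makes sense at each point where $u>0$, $\abs X<1$ and $W>0$. As a function of the $2$-jet it equals $G(\gamma^{-1/2}W\gamma^{-1/2})-p\log u$, so it is of class $C^{m,\al}$, elliptic, and concave in $D^2u$. The equation to be solved is
\begin{equation}\label{E:eq}
P[u]=\varPhi(\cdot,u),
\end{equation}
and the barrier conditions say that
\begin{equation}\label{E:bar}
P[u_-]\ge\varPhi(\cdot,u_-),\qquad P[u_+]\le\varPhi(\cdot,u_+)\ \text{ wherever }W[u_+]>0.
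\end{equation}
A constant $t\in(0,1)$ has $\ka_i[t]=t$, hence $P[t]=(1-p)\log t$.

\begin{lem}\label{L:p}
If $p$ is sufficiently large, then
\begin{enumerate}
\item[(i)] $\partial_z\varPhi<0$ and $P[b]\le\varPhi\le P[a]$ for $u_-(\xi)\le z\le u_+(\xi)$;
\item[(ii)] $\frac d{ds}P[su]<0$ for $0<s\le1$ and every admissible $u\le b$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{E:ab} and compactness. For (ii), put $\gamma_s=\gamma(su,sDu)$. By Lemma~\ref{L:dual}, $(su,sDu)$ lies in the compact set $\{z^2+\abs q^2\le b^2\}$, on which $\gamma$ is smooth and positive definite. So there is $c_0=c_0(b)>0$ such that $e^{c_0s}\gamma_s$ is nondecreasing in $s$. The numbers $\ka_i[su]/(se^{c_0s})$ are the eigenvalues of $W[u]>0$ with respect to this metric. By the min--max principle they are nonincreasing in $s$. Since $\tilde F$ is monotone and homogeneous of degree one,
\[
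\frac d{ds}P[su]\le\frac1s+c_0-\frac ps,
\]
which is negative if $p>1+c_0$.
\end{proof}

We fix such a $p$. From now on, $c$ denotes positive constants that depend only on $n,F,f,a,b$ and $p$.

\begin{lem}\label{L:comp}
Let $u\le b$ be admissible, and let $0<v\in C^2(S^n)$ have a spacelike graph. If $P[v]\le P[u]$ wherever $W[v]>0$, then $u\le v$.
\end{lem}

\begin{proof}
Suppose that $s=\min(v/u)<1$. At a minimum point we have $v=su$, $Dv=sDu$ and $W[v]\ge W[su]>0$. Ellipticity and Lemma~\ref{L:p}(ii) give $P[v]\ge P[su]>P[u]$ there, a contradiction.
\end{proof}

\section{Curvature estimates}\label{S:4}

We now study the equation
\begin{equation}\label{E:aux}
P[u]=\f,\qquad\text{where}\quad\f\in C^2(S^n),\quad P[b]\le\f\le P[a].
\end{equation}

\begin{lem}\label{L:C2}
Every admissible solution $u\in C^4(S^n)$ of \eqref{E:aux} satisfies
\begin{equation}\label{E:C2}
a\le u\le b,\qquad\abs u_2^2\le c\,(1+\abs\f_2).
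\end{equation}
\end{lem}

\begin{proof}
At a maximum point of $u$ we have $\gamma=\s$ and $W\le u\s$. Hence $P[b]\le\f\le(1-p)\log u$ there, which means $u\le b$. A minimum point gives $u\ge a$ in the same way. By Lemma~\ref{L:dual}, $\abs X\le b$. Therefore $g$ and $\gamma$ are uniformly equivalent to $\s$, and with $H=\sum_i\ka_i$,
\begin{equation}\label{E:low}
1\le x^0\le c,\qquad\abs{\tilde x^0}_1\le c,\qquad\abs{D^2u}\le c\,(1+H).
\end{equation}

Set $\psi=G(\ka[u])=\f+p\log u$. Let $\Delta$ be the Laplacian of $g$, and let $Lw=G^{ij}w_{;ij}$. We compute at a point, in a $g$-orthonormal frame in which $(h_{ij})$ is diagonal; then $G^{ij}=G_i\delta^{ij}$. The tensor $h_{ij;k}$ is symmetric by the Codazzi equation, and the sectional curvatures are $1-\ka_i\ka_k$ by the Gau{\ss} equation. So the Ricci identity gives
\begin{equation}\label{E:Ricci}
h_{kk;ii}-h_{ii;kk}=(\ka_k-\ka_i)(1-\ka_i\ka_k)\ge-\ka_i(1+\ka_k^2).
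\end{equation}
Differentiate $G=\psi$ twice and apply \eqref{E:K} with $\eta_{ij}=h_{ij;k}$, keeping only the terms with $j=k$. Together with the Cauchy--Schwarz inequality this yields
\begin{equation}\label{E:twice}
\sum_{i,k}G_ih_{ii;kk}-\Delta\psi\ \ge\ \sum_{i,k}G_i\frac{h_{kk;i}^2}{\ka_k}\ \ge\ \frac1H\sum_iG_iH_{;i}^2.
\end{equation}
Multiply \eqref{E:Ricci} by $G_i$ and sum over $i$ and $k$. Using \eqref{E:twice}, $\sum G_i\ka_i=1$ and $\sum\ka_k^2\le H^2$, we obtain
\begin{equation}\label{E:LH}
L\log H=\frac{LH}H-\frac1{H^2}\sum_iG_iH_{;i}^2\ \ge\ \frac{\Delta\psi-n}H-H.
\end{equation}

Next, \eqref{E:GW} and $G^{ij}h_{ki;j}=\psi_k$ give
\[
Lx=\sum_k\psi_k\tilde x_k-\tilde x+\Bigl(\sum_iG_i\ka_i^2\Bigr)x.
\]
By \eqref{E:Kstar} and \eqref{E:low}, the time component satisfies
\begin{equation}\label{E:Lx}
Lx^0\ge\e_0H-c\,(1+\abs\psi_1).
\end{equation}
At a maximum point of $w=\log H+2x^0/\e_0$, \eqref{E:LH} and \eqref{E:Lx} imply
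\[
0\ge H\,Lw\ge H^2+\Delta\psi-n-c\,(1+\abs\psi_1)H.
\]
By \eqref{E:g}, the connections of $g$ and $\s$ differ by a tensor of norm at most $c\,(1+\abs{D^2u})$, so $\abs{\Delta\psi}\le c\abs\psi_2+c\abs\psi_1(1+H)$. Moreover $\abs\psi_1^2\le c\abs\psi_0\abs\psi_2\le c\abs\psi_2$ by interpolation. Hence
\[
H^2\le c\,(1+\abs\psi_2)
\]
at the maximum point, and then everywhere, because $x^0$ is bounded. With \eqref{E:low} and $\psi=\f+p\log u$ we arrive at $\abs u_2^2\le c\,(1+\abs\f_2+\abs u_2)$. Absorbing the last term proves \eqref{E:C2}.
\end{proof}

\begin{lem}\label{L:compact}
For each $R>0$ there is a set $\mathcal K_R$ of admissible functions, compact in $C^2(S^n)$, that contains all admissible $C^4$ solutions of \eqref{E:aux} with $\abs\f_2<R$.
\end{lem}

\begin{proof}
For these solutions the $\ka_i$ are bounded above by Lemma~\ref{L:C2}, and $\tilde F(\ka)=e^\f u^p$ has a positive lower bound. Since $\tilde F$ is continuous on $\bar\varGamma_+$ and vanishes on $\partial\varGamma_+$, the vector $\ka$ stays in a compact subset of $\varGamma_+$. Thus $W\ge\delta\s$ with $\delta=\delta(R)>0$, the $2$-jets of $u$ stay in a compact subset of the domain of $P$, and (EK) gives $\abs u_{2,\beta}\le C$. Take
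\[
\mathcal K_R=\{\,u:\ a\le u\le b,\ W[u]\ge\delta\s,\ \abs u_{2,\beta}\le C\,\}.\qedhere
\]
\end{proof}

\section{Convergence to a solution}\label{S:5}

\begin{prop}\label{P:aux}
For every $\f$ as in \eqref{E:aux} there is an admissible solution $u$ of $P[u]=\f$ that satisfies \eqref{E:C2} and lies in $\mathcal K_R$ for all $R>\abs\f_2$.
\end{prop}

\begin{proof}
Suppose first that $\f$ is smooth. Let $I$ be the set of $t\in[0,1]$ for which
\[
P[u]=(1-t)P[a]+t\f
\]
has an admissible solution. By (R) any such solution is of class $C^{4,\al}$, so the lemmas of Section~\ref{S:4} apply to it. The constant $u=a$ shows that $0\in I$, and $I$ is closed by Lemma~\ref{L:compact}.

Let $u$ be a solution for some $t\in I$. Near $u$, the map $P\colon C^{2,\al}\to C^{0,\al}$ is continuously differentiable; call its derivative at $u$ $\mathcal L$. The elliptic operator $\zeta\mapsto\mathcal L(u\zeta)$ has the zeroth order coefficient
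\[
\mathcal Lu=\frac d{ds}P[su]\Big|_{s=1},
\]
which is negative by Lemma~\ref{L:p}(ii). So $\mathcal L$ is an isomorphism, by the maximum principle and Schauder theory. The inverse function theorem shows that $I$ is open, and hence $1\in I$.

A general $\f$ is the $C^2$ limit of smooth functions with values in $[P[b],P[a]]$, obtained by mollification. By Lemma~\ref{L:compact}, a subsequence of the corresponding solutions converges in $C^2$, and the limit has all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Starting from $u_0=u_-$, we construct admissible functions $u_k$ with
\begin{equation}\label{E:ind}
u_-\le u_k\le u_+,\qquad P[u_k]\ge\varPhi(\cdot,u_k).
\end{equation}
For $k=0$ this holds by \eqref{E:ab} and \eqref{E:bar}. Given $u_k$, Lemma~\ref{L:p}(i) allows us to apply Proposition~\ref{P:aux} with $\f=\varPhi(\cdot,u_k)$. We get an admissible $u_{k+1}\le b$ such that
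\begin{equation}\label{E:iter}
P[u_{k+1}]=\varPhi(\cdot,u_k).
\end{equation}
Since $\varPhi$ is decreasing in $z$,
\[
P[u_+]\le\varPhi(\cdot,u_+)\le P[u_{k+1}]\le P[u_k],
\]
where the first inequality holds wherever $W[u_+]>0$. Two applications of Lemma~\ref{L:comp} give $u_k\le u_{k+1}\le u_+$. Then $P[u_{k+1}]=\varPhi(\cdot,u_k)\ge\varPhi(\cdot,u_{k+1})$, and the induction is complete.

By Lemma~\ref{L:dual} we have $\abs{u_k}_1\le c$, hence $\abs{\varPhi(\cdot,u_k)}_2\le c\,(1+\abs{u_k}_2)$. So \eqref{E:C2} gives
\begin{equation}
\abs{u_{k+1}}_2^2\le c\,(1+\abs{u_k}_2),
\end{equation}
and the sequence $\abs{u_k}_2$ is bounded. By Proposition~\ref{P:aux}, all $u_k$ with $k\ge1$ therefore lie in a single compact set $\mathcal K_R$. Being monotone, the sequence converges in $C^2$ to an admissible function $u$ with $u_-\le u\le u_+$.

Passing to the limit in \eqref{E:iter} shows that $u$ solves \eqref{E:eq}. By (R), applied to $E=P-\varPhi$, we have $u\in C^{m+2,\al}(S^n)$. Lemma~\ref{L:dual} now provides the hypersurfaces $M$ and $M^*=\graph u$, both of class $C^{m+2,\al}$. Their principal curvatures are reciprocal, so \eqref{E:eq} is equivalent to each of the two equations in \eqref{E:dual}.
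\end{proof}

\end{document}
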